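\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}
\newtheorem*{thms}{Theorem S}
\numberwithin{equation}{section}
\def\C{{\mathbb C}}
\def\N{{\mathbb N}}
\def\Z{{\mathbb Z}}
\def\D{{\mathbb D}}
\def\T{{\mathbb T}}
\def\EE{{\mathcal E}}
\def\Y{{\mathcal Y}}
\def\epsilon{\varepsilon}
\def\leq{\leqslant}
\def\geq{\geqslant}

\title{A double logarithmic threshold for weak hypercyclicity of coanalytic Toeplitz operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $g\in H^\infty(\D)$ be non-constant with $g(\D)\cap\D=\varnothing$, let $w=\log^+\log^+\frac1{|g|-1}$ on the unit circle and let $1<p<\infty$. We prove that the coanalytic Toeplitz operator $T_g^*$ is weakly hypercyclic on $H^p$ if $w$ is not in weak $L^1$, and is not even $2$-weakly hypercyclic if $w\in L^1$. This answers two questions of Shkarin. For piecewise monotone $|g|$ we give a necessary and sufficient condition, namely the divergence of a series indexed by towers of exponentials. For general symbols we show that the condition $w\in L^1$ is optimal and that the distribution of $|g|$ does not determine whether $T_g^*$ is weakly hypercyclic.
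\end{abstract}

\section{Introduction}

Throughout, $\D$ is the open unit disk, $\T$ is the unit circle and $\lambda$ is Lebesgue measure on $\T$ with $\lambda(\T)=1$. For $1<p<\infty$, the letter $q$ denotes the conjugate exponent. We identify the dual of the Hardy space $H^p$ with $H^q$ through the pairing $\langle f,h\rangle=\int f\overline h\,d\lambda$. If $P$ is the Riesz projection and $g\in H^\infty$, the {\it coanalytic Toeplitz operator} $T_g^*$ acts on $H^p$ by $T_g^*f=P(\overline gf)$.

Let $T$ be a bounded operator on an infinite dimensional complex Banach space $X$. A vector $x$ is {\it weakly hypercyclic} for $T$ if its orbit $\{T^nx:n\geq0\}$ is weakly dense. Following Feldman \cite{fe}, $x$ is {\it $d$-weakly hypercyclic} if every continuous linear map of $X$ onto $\C^d$ sends the orbit to a dense set. The same terms are applied to $T$ when such a vector exists. Chan and Sanders \cite{cs} showed that a weakly hypercyclic operator need not have a norm dense orbit.

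By a theorem of Godefroy and Shapiro \cite{gs}, $T_g^*$ has a norm dense orbit in $H^2$ exactly when $g$ is non-constant and $g(\D)$ meets $\T$. If $g$ is constant or $g(\D)\subseteq\D$, no orbit is weakly dense. This leaves the class
$$
\EE=\{g\in H^\infty:\ g\ \text{is non-constant and}\ g(\D)\cap\D=\varnothing\},
$$
for which Shkarin \cite{sh} proved the following result.

\begin{thms}
Let $g\in\EE$. If $|g|=1$ on a subset of $\T$ of positive measure, then $T_g^*$ is weakly hypercyclic on $H^2$. If $\log(|g|-1)\in L^1(\T)$, then $T_g^*$ is not $1$-weakly hypercyclic on $H^2$.
\end{thms}

He asked whether $T_g^*$ can be weakly hypercyclic when neither assumption holds, and whether some $g\in\EE$ gives a weakly hypercyclic operator on $H^p$ with $p>2$ \cite[Questions~5.3 and~5.4]{sh}. The later work on the dynamics of Toeplitz operators in \cite{bl,abcl,fo} is concerned with norm hypercyclicity.

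We show that the relevant quantity is the double logarithm
$$
w=w_g=\log^+\log^+\frac1{|g|-1}:\ \T\to[0,\infty].
$$
For $t>0$, the inequality $w>t$ means that $|g|<1+\exp(-e^t)$. The two assumptions of Theorem~S read $\lambda(w=\infty)>0$ and $e^w\in L^1$. Our first result reduces the gap between them to the gap between weak $L^1$ and $L^1$.

\begin{theorem}\label{A}
Let $g\in\EE$ and $1<p<\infty$.
\begin{itemize}\itemsep=-2pt
\item[\rm(a)] If $\sup_{t>0}t\lambda(w>t)=\infty$, then $T_g^*$ is weakly hypercyclic on $H^p$.
\item[\rm(b)] If $w\in L^1(\T)$, then $T_g^*$ is not $2$-weakly hypercyclic, and so not weakly hypercyclic, on $H^p$.
\end{itemize}
\end{theorem}

Under a regularity assumption the remaining gap can be closed. Call $g\in\EE$ {\it tame} if $v\leq1+w\leq Cv$ almost everywhere for some constant $C$ and some piecewise monotone $v:\T\to[0,\infty]$. Here piecewise monotone means that $\T$ splits into finitely many arcs on each of which $v$ is monotone. In particular, $g$ is tame if $|g|$ is piecewise monotone. Put $\tau_0=1$, $\tau_{k+1}=\exp\tau_k$ and
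$$
\Sigma(w)=\sum_{k=0}^\infty\ \sup_{\tau_k\leq t<\tau_{k+1}}t\lambda(w>t).
$$
For large $t$, the numbers $t$ and $t/(2C)$ lie in the same or in adjacent intervals $[\tau_k,\tau_{k+1})$. Hence
\begin{equation}\label{inv}
\Sigma(v)<\infty\ \text{ and }\ v'\leq Cv+C\quad\Longrightarrow\quad\Sigma(v')<\infty.
\end{equation}

\begin{theorem}\label{B}
Let $g\in\EE$ be tame and $1<p<\infty$. The following are equivalent$:$
\begin{itemize}\itemsep=-2pt
\item[\rm(i)] $T_g^*$ is weakly hypercyclic on $H^p;$
\item[\rm(ii)] $T_g^*$ is $2$-weakly hypercyclic on $H^p;$
\item[\rm(iii)] $\Sigma(w)=\infty$.
\end{itemize}
\end{theorem}

\begin{example}\label{ex}
Let $g$ be the outer function with $|g|=1+\exp(-e^w)$. If $w(z)=|1-z|^{-\alpha}$ with $\alpha>0$, then $T_g^*$ is weakly hypercyclic if and only if $\alpha\geq1$. If $w(z)=|1-z|^{-1}/L(|1-z|^{-1})$, where $L$ is any iterate of $s\mapsto\log(e+s)$, then $T_g^*$ is not weakly hypercyclic, although $w\notin L^1$.
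\end{example}

\begin{proof}
These symbols are tame. For large $t$, the quantity $t\lambda(w>t)$ is comparable with $t^{1-1/\alpha}$ in the first case and with $1/L(t)$ in the second. Apply Theorem~\ref{B}.
\end{proof}

Theorem~S covers none of these symbols. One might hope that Theorem~\ref{B}, or some other criterion involving only the distribution of $|g|$, holds on all of $\EE$. This is false.

\begin{theorem}\label{Cthm}
{\rm(a)} Let $1<p<\infty$ and let $v:\T\to[0,\infty)$ be measurable and not integrable. Then there is $g\in\EE$ such that $\lambda(w_g>t)\leq\lambda(v>t)$ for all $t>0$ and $T_g^*$ is weakly hypercyclic on $H^p$.

{\rm(b)} There are $g,\widetilde g\in\EE$ with equimeasurable moduli on $\T$ such that on each $H^p$, $1<p<\infty$, the operator $T^*_{\widetilde g}$ is weakly hypercyclic and $T_g^*$ is not $3$-weakly hypercyclic. Moreover, $\limsup_{t\to\infty}t\lambda(w_g>t)>0$.
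\end{theorem}

In Section~\ref{s2} we deduce all the positive results from a finite time approximation statement, Proposition~\ref{key}. The negative results are proved in Section~\ref{s3}, and Proposition~\ref{key} in Section~\ref{s4}. Section~\ref{s5} describes what is left open. As in \cite{cs,ss,sh}, our weakly hypercyclic vectors are sums of members of backward orbits, chosen so that the errors are almost orthogonal. The use of Ball's plank theorem \cite{ball} to exclude weak density follows \cite{ka,sh}. Our way of concentrating a function on a small set by an outer factor is that of the classical Carleman--Goluzin--Krylov formula.

We fix some notation. For $g\in\EE$ we write $T=T_g^*$, $b=1/g$ and $u=\log|g|$. We put $k_a(z)=(1-\overline az)^{-1}$ and denote by $\omega(a,E)$ the harmonic measure of $E\subseteq\T$ at $a\in\D$. The letters $c$ and $C$ denote positive constants that may change from line to line. For $F\in H^\infty$ we have $P(\overline FP\phi)=P(\overline F\phi)$ and $P(\overline Fk_a)=\overline{F(a)}k_a$. In particular, $T$ is invertible, $\|T\|>1$ and
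$$
T^nP\phi=P(\overline g^{\,n}\phi),\qquad\langle T^nx,h\rangle=\langle x,g^nh\rangle\qquad(n\in\Z).
$$
We use standard facts on Hardy spaces \cite{du}, including Littlewood's inequality
\begin{equation}\label{lit}
\|f\circ\varphi\|_p^p\leq\frac{1+|\varphi(0)|}{1-|\varphi(0)|}\|f\|_p^p\qquad\text{for holomorphic }\varphi:\D\to\D.
\end{equation}
Weak and $d$-weak hypercyclicity pass from $H^p$ to the larger spaces $H^{p'}$, $1<p'<p$. It is therefore enough to prove the positive results for $p\geq2$ and the negative ones for $p\leq2$.

\section{Weakly dense orbits of coanalytic Toeplitz operators}\label{s2}

In this section $2\leq p<\infty$ and $\epsilon=\frac1{25p}$. We say that $x$ {\it $(N,d,\delta)$-reaches} a set $\Y\subset H^p$ if for each $y\in\Y$ and each family of at most $d$ functions $h_l$ in the unit ball of $H^q$ there is $n\in\{0,\dots,N\}$ with $\max_l|\langle T^nx-y,h_l\rangle|\leq\delta$. The definition of the weak topology gives the following principle.
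\begin{itemize}
\item[(R)] Suppose that $\bigcup_{i\geq i_0}\Y_i$ is weakly dense for every $i_0$. If $x$ $(N_i,d_i,\delta_i)$-reaches $\Y_i$ for all large $i$, where $d_i\to\infty$ and $\delta_i\to0$, then $x$ is weakly hypercyclic.
\end{itemize}
A non-empty set $\Y$ is {\it $S$-admissible} if it has at most $S^\epsilon$ elements, each given as a finite sum $y=\sum c_jk_{a_j}$ with $\sum|c_j|\leq S^\epsilon$ and $1-|a_j|\geq S^{-\epsilon}$. For such $\Y$ and measurable $E\subseteq\T$, put
$$
\eta(\Y,E,S)=\max_{y\in\Y}\sum_j\frac{|c_j|}{1-|a_j|}\,S^{-\epsilon\omega(a_j,E)}.
$$

\begin{proposition}\label{key}
Let $g\in\EE$. There is $S_0$, depending only on $p$ and on a positive lower bound for $\log|g(0)|$, such that the following holds for $S\geq S_0$ and $K=\lfloor\exp S^{1/4}\rfloor$. Let $u\leq2e^{-S}$ on $E\subseteq\T$, let $\phi$ vanish off $E$ and satisfy $|\phi|\leq\exp S^{1/5}$, and let $\Y$ be $S$-admissible. Then there are an integer $N\in[e^{S/2},e^S]$, a set $E'\supseteq E$ and a function $\psi$ vanishing off $E'$ such that
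\begin{itemize}\itemsep=-2pt
\item[\rm(P1)] $|\psi|\leq K^2$, and $u\leq K^{-3}N^{-1}$ on $E';$
\item[\rm(P2)] $\|T^nP\psi\|_p\leq K^{-1}$ for $0\leq n\leq e^{S/2};$
\item[\rm(P3)] $P(\phi+\psi)$ $(N,\log S,\delta)$-reaches $\Y$, where $\delta=S^{-\epsilon}+\|P\|_{L^p\to L^p}\,\eta(\Y,E,S)$.
\end{itemize}
\end{proposition}

We postpone the proof to Section~\ref{s4}. The next lemma supplies the function $\phi$.

\begin{lemma}\label{poly}
Let $S$ be sufficiently large in terms of $p$, let $\lambda(E)\geq S^{-\epsilon}$, and let $x$ be a polynomial whose degree and $H^p$-norm are at most $S^\epsilon$. Then there is $\phi$ vanishing off $E$ with $|\phi|\leq\exp S^{1/5}$ and $\|P\phi-x\|_p\leq\exp(-S^\epsilon)$.
\end{lemma}

\begin{proof}
Let $\beta=S^{2\epsilon}$ and let $H$ be the outer function with $\log|H|=\beta(1_E/\lambda(E)-1)$ and $H(0)=1$. Since $\log|H|$ has mean zero and $L^1$-norm at most $2\beta$, we have $|\log H(z)|\leq4\beta|z|/(1-|z|)\leq8$ for $|z|=1/\beta$. So the $n$th Taylor coefficient of $1/H$ has modulus at most $e^8\beta^n$. The polynomial $f=P(x/\overline H)$ therefore satisfies
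$$
\|f\|_\infty\leq e^8(S^\epsilon+1)^2\beta^{S^\epsilon}S^\epsilon\leq e^{\beta/2}.
$$
Now $P(\overline Hf)=x$, while $|Hf|\leq e^{-\beta/2}$ off $E$ and $|Hf|\leq\exp S^{3\epsilon}$ on $E$. Take $\phi=\overline Hf1_E$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{A}${\rm(a)}]
Let $\{y_i\}$ be a norm dense sequence of linear combinations of the kernels $k_a$. Put $x_0=0$ and $N_0=0$, and suppose that a polynomial $x_{i-1}$ and an integer $N_{i-1}$ have been chosen. Take $t$ for which $t\lambda(w>t)$ is very large, and let $S=e^t$, $E=\{w>t\}$. Then $u\leq e^{-S}$ on $E$, $\lambda(E)\geq1/t\geq S^{-\epsilon}$ and $\{y_i\}$ is $S$-admissible. Since $\omega(a,E)\geq\frac12(1-|a|)\lambda(E)$, the number $\eta(\{y_i\},E,S)$ is as small as we wish.

Apply Lemma~\ref{poly} to $x_{i-1}$, then apply Proposition~\ref{key}, and approximate $P(\phi+\psi)$ by a polynomial. We obtain $N_i>N_{i-1}$ and a polynomial $x_i$ which $(N_i,i,1/i)$-reaches $\{y_i\}$ and satisfies $\|x_i-x_{i-1}\|_p\leq2^{-i}\|T\|^{-N_{i-1}}$. For $x=\lim x_i$ and $n\leq N_i$ we have $\|T^n(x-x_i)\|_p\leq2^{-i}$. By (R), $x$ is weakly hypercyclic.
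\end{proof}

When $t\lambda(w>t)$ is bounded, fixed kernels no longer make $\eta$ small. We then use kernels at points very close to $E$.

\begin{lemma}\label{targets}
Let $\{t_i\}$ and $\{\ell_i\}$ be sequences of positive numbers such that
\begin{equation}\label{tl}
t_i\to\infty,\qquad\ell_i\geq t_i^{-2},\qquad\ell_{i+1}\leq\ell_i/2,\qquad\textstyle\sum t_i\ell_i=\infty.
\end{equation}
Put $S_i=e^{t_i}$ and $E_i=\{e^{{\rm i}\theta}:\ell_i^{3/2}\leq\theta\leq\ell_i-\ell_i^{3/2}\}$. Then for large $i$ there are $S_i$-admissible sets $\Y_i$ such that $\eta(\Y_i,E_i,S_i)\to0$ and $\bigcup_{i\geq i_0}\Y_i$ is weakly dense in $H^p$ for every $i_0$.
\end{lemma}

\begin{proof}
Fix a tuple ${\bf r}=(r_1,\dots,r_d)$ of rationals in $(0,1)$. Put $\varphi_j(z)=1-r_j+r_jz$ and $\beta=\epsilon/(20d)$. The arcs $I_i=\{e^{{\rm i}\theta}:\ell_i/2<\theta\leq\ell_i\}$ are disjoint for large $i$. We have $1-|\varphi_j(e^{{\rm i}\theta})|^2=2r_j(1-r_j)(1-\cos\theta)$ and $\arg\varphi_j(e^{{\rm i}\theta})=r_j\theta+O(\theta^2)$. So for $z\in I_i$ the point $\varphi_j(z)$ lies at depth of order $\ell_i^2$ and at distance at least $c\ell_i$ from $\T\setminus E_i$. Thus for large $i$,
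\begin{equation}\label{pts}
1-|\varphi_j(z)|\geq ct_i^{-4},\qquad\omega(\varphi_j(z),E_i)\geq\tfrac12\qquad(z\in I_i).
\end{equation}
Let $Z_i$ be an $S_i^{-2\beta}$-net in $I_i$ with $O(S_i^{2\beta})$ points. Let $\Y_i({\bf r})$ consist of all sums $\sum_{j=1}^dc_jk_{\varphi_j(z)}$ with $z\in Z_i$, $c_j\in S_i^{-\beta}(\Z+{\rm i}\Z)$ and $|c_j|\leq S_i^{2\beta}$. This set has $O(S_i^{8d\beta})$ elements. By (\ref{pts}), there is $i({\bf r})$ such that for $i\geq i({\bf r})$ it is $S_i$-admissible, has at most $S_i^{\epsilon/2}$ elements, and
$$
\eta(\Y_i({\bf r}),E_i,S_i)\leq Ct_i^4S_i^{2\beta-\epsilon/2}\leq S_i^{-\epsilon/5}.
$$
Enumerate all tuples ${\bf r}$ of all lengths. Let $\Y_i$ be the union of the sets $\Y_i({\bf r})$ over those of the first $\lfloor t_i\rfloor$ tuples for which $i\geq i({\bf r})$. Only the weak density remains to be checked.

Let $h_1,\dots,h_d\in H^q$ be linearly independent and let $\gamma\in\C^d$. By the uniqueness theorem, we can choose ${\bf r}$ with $\det(h_l(1-r_j))\neq0$. By (\ref{lit}), the function $\Delta=\det(h_l\circ\varphi_j)$ belongs to $H^{q/d}$. As $\Delta(0)\neq0$, we have $\log|\Delta|\in L^1(\T)$. Since $\sum t_i\lambda(I_i)=\infty$, there are infinitely many $i$ such that $|\Delta|>S_i^{-\beta}$ somewhere on $I_i$.

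By (\ref{pts}), the entries $h_l\circ\varphi_j$ and their derivatives are $O(t_i^8)$ on $I_i$. Hence for infinitely many $i$ there is $z\in Z_i$ with $|\Delta(z)|\geq S_i^{-\beta}/2$. By Cramer's rule, the system $\sum_jc_j\overline{h_l(\varphi_j(z))}=\gamma_l$ has a solution with $c_j=O(t_i^{8d}S_i^\beta)$. Rounding the $c_j$ to the lattice, we obtain $y\in\Y_i({\bf r})$ with $\langle y,h_l\rangle-\gamma_l=O(t_i^8S_i^{-\beta})$ for all $l$. This proves the weak density.
\end{proof}

\begin{proof}[Proof of {\rm(iii)$\Rightarrow$(i)} in Theorem~$\ref{B}$]
By Theorem~\ref{A}(a), we may assume that $t\lambda(w>t)$ is bounded. Let $v$ be as in the definition of tameness. By (\ref{inv}), $\Sigma((v-1)^+1_\Gamma)=\infty$ for one of the arcs $\Gamma$ on which $v$ is monotone. The sets $\Gamma\cap\{v-1>t\}$ are arcs with a common endpoint. After a rotation and possibly the reflection $g(z)\mapsto\overline{g(\overline z)}$, we obtain $t_i\in[\tau_i,\tau_{i+1})$ and $\ell_i\geq 0$ such that $\sum t_i\ell_i=\infty$ and $w>t_i$ on $\{e^{{\rm i}\theta}:0<\theta<\ell_i\}$.

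Keep one residue class of indices modulo $3$ on which the series diverges, discard the indices with $\ell_i<t_i^{-2}$, and renumber. Then $t_{i+1}\geq e^{S_i}$, where $S_i=e^{t_i}$. Since $\ell_i\leq C/t_i$, condition (\ref{tl}) holds after we drop finitely many terms. Take $E_i$ and $\Y_i$ from Lemma~\ref{targets}.

Starting from $x_i=0$ at a large index, we construct polynomials $x_i$ with $\deg x_i\leq e^{4S_i}$ and $\|x_i\|_p\leq1$. Suppose that $x_{i-1}$ is given. Write $S=S_i$, $R=1-e^{-2S}$ and $f_R(z)=f(Rz)$. The Poisson formula gives
$$
\log|g_R|\leq e^{-S}+C(1-R)\ell_i^{-3}\leq2e^{-S}\quad\text{on }E_i.
$$
The polynomial $x_{i-1}(z/R)$ has degree at most $t_i^4$ and norm at most $2(t_i^4+1)$, so Lemma~\ref{poly} applies to it. Next apply Proposition~\ref{key} to the symbol $g_R$ with $E=E_i$ and $\Y=\Y_i$. This is legitimate because $g_R(0)=g(0)$. For $f=P(\phi+\psi)$ we get $\|f\|_p\leq S$ and $\|f_R-x_{i-1}\|_p\leq2\exp(-S^\epsilon)$.

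For $h$ in the unit ball of $H^q$ and $y\in\Y_i$ we have
$$
\langle T^nf_R,h\rangle=\langle(T^*_{g_R})^nf,h_R\rangle,\qquad\|h_R\|_q\leq1,\qquad|\langle y,h_R-h\rangle|\leq CS^{3\epsilon}e^{-2S}.
$$
By (P3), $f_R$ $(N_i,t_i,\delta_i)$-reaches $\Y_i$ under $T$, where $N_i\leq e^S$ and $\delta_i\to0$. Let $x_i$ be the Taylor polynomial of $f_R$ of degree $\lfloor e^{4S}\rfloor$. Then $\|x_i-f_R\|_p\leq Se^{2S}\exp(-e^{2S})$, which tends to $0$ even after multiplication by $\|T\|^{N_i}$. Thus $x_i$ $(N_i,t_i,o(1))$-reaches $\Y_i$ and $\|x_i-x_{i-1}\|_p\leq3\exp(-S_i^\epsilon)$. In particular the norms stay below $1$, and $x=\lim x_i$ exists.

Finally, $N_i\leq t_{i+1}$, so for $n\leq N_i$,
$$
\|T^n(x-x_i)\|_p\leq C\|T\|^{t_{i+1}}\exp(-e^{\epsilon t_{i+1}})\to0.
$$
By (R), $x$ is weakly hypercyclic.
\end{proof}

The large gaps between the $t_i$ were needed only to pass from one step to the next. If we are free to choose the symbol, we can avoid them by making $|g|$ close to $1$ on additional, finely distributed sets.

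\begin{proof}[Proof of Theorem~$\ref{Cthm}${\rm(a)}]
Let $\mu_k=\lambda(v\geq3^k)$. Then $\mu_k\to0$ and $\sum3^k\mu_k=\infty$. Group the indices according to the interval $(2^{-m-1},2^{-m}]$ containing $\mu_k$. Keep the last index of each group, which carries at least a third of the sum over that group. Then keep only the even or only the odd $m$, so that the series still diverges, and discard the indices with $\mu_k<9^{-k}$. We obtain sequences satisfying (\ref{tl}) with $t_{i+1}\geq3t_i$ and $\ell_i=\lambda(v\geq t_i)$. Take $S_i$, $E_i$, $\Y_i$ from Lemma~\ref{targets} and put $K_i=\lfloor\exp S_i^{1/4}\rfloor$. Dropping initial terms, we may assume that $t_1$ is as large as required below.

We construct outer functions $g_i$ with $g_i(0)>0$ and $2\geq|g_1|\geq|g_2|\geq\dots\geq1$, and we write $T_i=T^*_{g_i}$. Let $|g_1|=1+e^{-S_i}$ on $\{e^{{\rm i}\theta}:\ell_{i+1}<\theta\leq\ell_i\}$ for each $i$, and $|g_1|=2$ elsewhere. The set where the modulus is $2$ will never be changed, so $g_i(0)\geq\sqrt2$ for all $i$. Put $\Omega_1=\varnothing$ and $\phi_1=0$.

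Suppose that $|g_i|\leq1+e^{-S_i}$ on $\Omega_i$, that $\phi_i$ vanishes off $\Omega_i$ and that $|\phi_i|\leq\exp S_i^{1/5}$. Proposition~\ref{key}, applied to $g_i$, $E_i\cup\Omega_i$, $\phi_i$ and $\Y_i$, gives $N_i$, $E_i'$ and $\psi_i$. Put $\Phi_i=\phi_i+\psi_i$ and $x_i=P\Phi_i$. Then $\Phi_i$ vanishes off $E_i'$ and $|\Phi_i|\leq2K_i^2$.

Let $J$ be an arc of length $\ell_{i+1}$. Let $F$ be the outer function with $F(0)=1$ whose modulus is $K_i^{-3}$ off $J$ and constant on $J$. Choose $M\in\N$ so large that
\begin{equation}\label{MM}
\bigl\|P\bigl(\Phi_i\cdot(\overline{F(z^M)}-1)\bigr)\bigr\|_p\leq2^{-N_i}K_i^{-1}.
\end{equation}
This is possible because the functions $\overline{F(z^M)}-1$ are uniformly bounded with spectrum in $(-\infty,-M]$, and $\Phi_i$ can be approximated in $L^p$ by trigonometric polynomials. Set
$$
\Omega_{i+1}=\{z\in E_i':z^M\in J\},\qquad\phi_{i+1}=\Phi_i\,\overline{F(z^M)}\,1_{\Omega_{i+1}}.
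$$
Let $|g_{i+1}|=\min\{|g_i|,1+e^{-S_{i+1}}\}$ on $\Omega_{i+1}$ and $|g_{i+1}|=|g_i|$ elsewhere. Since $\log K_i\leq S_{i+1}^{1/12}$, we have $|\phi_{i+1}|\leq2K_i^{2+6\pi t_{i+1}^2}\leq\exp S_{i+1}^{1/5}$. So the induction continues.

Let $0\leq n\leq N_i$. On $E_i'$ we have $|g_{i+1}|^n\leq|g_i|^n\leq e$. By (P1) and the M.~Riesz theorem, $\|\log(g_{i+1}/g_i)\|_p\leq CK_i^{-3}N_i^{-1}$. As $|e^\zeta-1|\leq|\zeta|$ for ${\rm Re}\,\zeta\leq0$, it follows that $\|T_{i+1}^nx_i-T_i^nx_i\|_p\leq C/K_i$. Next, $\phi_{i+1}-\Phi_i$ differs from $\Phi_i\cdot(\overline{F(z^M)}-1)$ by a function which vanishes off $E_i'$ and is bounded by $2/K_i$. Together with (\ref{MM}), this gives $\|T_{i+1}^n(P\phi_{i+1}-x_i)\|_p\leq C/K_i$. Using (P2) for $\psi_{i+1}$, we conclude that
$$
\|T_{i+1}^nx_{i+1}-T_i^nx_i\|_p\leq C/K_i\qquad(0\leq n\leq N_i).
$$
Hence $x_i$ converges to some $x\in H^p$. The $g_i$ converge boundedly in measure to the outer function $g\in\EE$ with $|g|=\lim|g_i|$, so $T_i^nx_i\to T^nx$ for each $n$. Summing the last display, we get $\|T^nx-T_i^nx_i\|_p\leq C/K_i$ for $n\leq N_i$. By (P3) and (R), $x$ is weakly hypercyclic for $T=T_g^*$.

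Finally, let $t_{i-1}\leq t<t_i$, where $t_0=0$. The set $\{w_g>t\}$ lies in the union of an arc of length $\ell_i$ and the sets $\Omega_l$, $l\geq i$. So its measure is at most $3\ell_i/(2\pi)\leq\lambda(v>t)$.
\end{proof}

\section{A counting lemma and its applications}\label{s3}

In this section $1<p\leq2$. For $p=2$ the first lemma follows from Ball's complex plank theorem \cite{ball}. We include a proof for all $p\leq2$, based on the extremal problem used by Ortega-Moreno \cite{om}.

\begin{lemma}\label{plank}
If $x_n\in H^p$ and $\sum\|x_n\|_p^{-2}<\infty$, then there is $\xi\in H^q$ such that $|\langle x_n,\xi\rangle|\geq1$ for all $n$ and $\|\xi\|_q^2\leq C_p\sum\|x_n\|_p^{-2}$.
\end{lemma}

\begin{proof}
By weak compactness, it suffices to treat finite families. Let $\alpha_n=\|x_n\|_p^{-2}$. The function
$$
\Phi(\xi)=\sum\alpha_n\log|\langle x_n,\xi\rangle|-\|\xi\|_q^2
$$
is weakly upper semicontinuous on $H^q$ and tends to $-\infty$ at infinity. So it attains a finite maximum at some $\xi$. Differentiating $\Phi(s\xi)$ at $s=1$ gives $2\|\xi\|_q^2=\sum\alpha_n$.

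Fix $n$ and choose $h\in H^q$ with $\|h\|_q^2=\alpha_n$ and $|\langle x_n,h\rangle|\geq c_p$. We average $\Phi(\xi+\zeta h)$ over $\zeta\in\T$. By Jensen's formula, no logarithm decreases, and the $n$th one becomes at least $\log c_p$. By the inequality $\|\xi+h\|_q^2+\|\xi-h\|_q^2\leq2\|\xi\|_q^2+2(q-1)\|h\|_q^2$, valid for $q\geq2$ \cite{bcl}, the squared norm increases by at most $(q-1)\alpha_n$. Maximality now gives $|\langle x_n,\xi\rangle|\geq c_pe^{1-q}$. It remains to rescale $\xi$.
\end{proof}

Let $g\in\EE$ satisfy $|g|>1$ almost everywhere on $\T$, and let $\|x\|_p=1$. For $h\in H^q$ we have $|\langle x,h\rangle|\leq\|T^nx\|_p\|b^nh\|_q$ and $\|b^nh\|_q\to0$. Hence $\|T^nx\|_p\to\infty$, and we can define
$$
N_j=\max\{n\geq0:\|T^nx\|_p\leq2^j\},\qquad f_j=T^{N_j}x,\qquad B_j=\{n:N_{j-1}<n\leq N_j\}.
$$
The sets $B_j$, $j\geq1$, cover all $n>N_0$, and $\|T^nx\|_p>2^{j-1}$ for $n\in B_j$.

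\begin{lemma}\label{miss}
Let $W\neq\varnothing$ be the preimage of an open set under a continuous linear map $H^p\to\C^d$. If the number of $n\in B_j$ with $T^nx\in W$ is $O(4^jj^{-2})$, then $x$ is not $(d+1)$-weakly hypercyclic.
\end{lemma}

\begin{proof}
The sum of $\|T^nx\|_p^{-2}$ over all $n$ with $T^nx\in W$ is finite. Fix $y_0\in W$. Applying Lemma~\ref{plank} to a far tail of this sum, we find $\xi$ such that $|\langle y_0,\xi\rangle|<1$, while $|\langle T^nx,\xi\rangle|\geq1$ for all but finitely many of these $n$. The non-empty open set $\{y\in W:|\langle y,\xi\rangle|<1\}$ is defined by $d+1$ functionals and contains only finitely many points of the orbit.
\end{proof}

\begin{lemma}\label{count}
There is an outer function $Q$, $|Q|\leq1$, with the following property. If $h_j\in H^\infty$ and $\|b^{2^j}h_j\|_\infty=O(j^{-4})$, then the number of $n\in B_j$ with $|\langle T^nx,Qh_j\rangle|\geq\frac12$ is $O(4^jj^{-2})$.
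\end{lemma}

\begin{proof}
The sets $X_j=\{|f_j|>j^32^j\}$ satisfy $\lambda(X_j)\leq j^{-3}$. So there is an outer function $Q$ with $\log|Q|=-\sum_{j\geq1}j1_{X_j}$. At most $2^j$ elements of $B_j$ exceed $N_j-2^j$. The others have the form $n=N_j-2^j-m$ with $m\geq0$, and for them
$$
\langle T^nx,Qh_j\rangle=\int F\overline b^{\,m}\,d\lambda,\qquad\text{where }F=f_j\overline{b^{2^j}Qh_j}.
$$
We have $\|F1_{X_j}\|_1\leq\frac14$ for large $j$, and $F'=F1_{\T\setminus X_j}$ satisfies $\|F'\|_2=O(2^j/j)$. The dual form of (\ref{lit}), with exponent $2$ and $\varphi=b$, gives $\sum_m|\int F'\overline b^{\,m}d\lambda|^2\leq C\|F'\|_2^2$. So only $O(4^jj^{-2})$ of these integrals have modulus at least $\frac14$.
\end{proof}

Outside $Y_j=\{w>\log(j/2)\}$ we have $|g|\geq1+e^{-j/2}$ for $j\geq3$. Since $2>e^{1/2}$,
\begin{equation}\label{off}
|b|^{2^j}\leq4^{-j}\quad\text{on $\T\setminus Y_j$ for all large $j$}.
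\end{equation}

\begin{proof}[Proof of Theorem~$\ref{A}${\rm(b)}]
Let $h$ be the outer function with $|h|=e^{-4w}$. Then $|h|\leq16j^{-4}$ on $Y_j$, so $\|b^{2^j}h\|_\infty=O(j^{-4})$ by (\ref{off}). Given a unit vector $x$, apply Lemma~\ref{count} with $h_j=h$ and then Lemma~\ref{miss} with $W=\{y:|\langle y,Qh\rangle|>1\}$.
\end{proof}

For tame symbols it is enough to make $h$ small at boundedly many scales in each interval $[\tau_k,\tau_{k+1})$, provided that these scales are chosen according to $x$.

\begin{proof}[End of the proof of Theorem~$\ref{B}$]
The implication (i)$\Rightarrow$(ii) is trivial. To prove (ii)$\Rightarrow$(iii), assume that $\Sigma(w)<\infty$ and let $v\leq1+w\leq C_0v$ with $v$ piecewise monotone. Then $\Sigma(C_0v)<\infty$ by (\ref{inv}). In particular $|g|>1$ almost everywhere, and $v$ is bounded on some open arc $J$, so that $|b|\leq e^{-c}$ on $J$. By Runge's theorem, there is a polynomial $\rho$ with $\rho(0)=1$ and $|\rho|\leq\frac14$ on $\T\setminus J$.

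Fix a unit vector $x$. Call $j$ {\it active} if $B_j$ has more than $2^j$ elements. For each $k\geq1$ select the largest active $j$ with $\log j\in[\tau_k,3\tau_k)$ and the largest active $j$ with $\log j\in[3\tau_k,\tau_{k+1})$, when they exist. Let $\mathcal M$ be the set of selected indices. For every large active $j$ there is $m\in\mathcal M$ with
\begin{equation}\label{jm}
j\leq m\leq\exp(j^{1/3}).
\end{equation}
Indeed, $m\leq j^3$ in the first case and $m\leq\exp\exp\tau_k\leq\exp(j^{1/3})$ in the second.

Up to null sets, $Z_m=\{C_0v>\log(m/2)\}$ contains $Y_m$ and is a union of boundedly many arcs. Let $Z_m'$ and $Z_m''$ be its neighborhoods of radii $1/m$ and $2/m$ in arc length. Each interval $[\tau_k,\tau_{k+1})$ contains boundedly many of the numbers $\log(m/2)$, $m\in\mathcal M$. Hence $\sum_{m\in\mathcal M}\lambda(Z_m'')\log m<\infty$. So there is an outer function $h$ with $|h|\leq1$ and $|h|\leq m^{-4}$ on $Z_m''$ for all $m\in\mathcal M$.

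Let $j$ be large and active, take $m$ as in (\ref{jm}), and put $D=m^4$. Let $\chi_0$ be the convolution of $1_{\T\setminus Z_m'}$ with the probability density proportional to $\cos^{2D}(\theta/2)$. For $1/m\leq|\theta|\leq\pi$ this density is at most $C\sqrt De^{-m^2/4}\leq4^{-m}$. Thus $\chi_0$ is a trigonometric polynomial of degree at most $D$ with values in $[0,1]$, $\chi_0\leq4^{-m}$ on $Z_m$, and $1-\chi_0\leq4^{-m}$ off $Z_m''$. Since $(1-\rho^D)^D$ is divisible by $z^D$, the function $\chi=\chi_0\cdot(1-\rho^D)^D$ is an analytic polynomial. Moreover,
$$
|\chi-\chi_0|\leq2D4^{-D}\leq4^{-m}\ \text{ on }\T\setminus J,\qquad|\chi|\leq\exp(Cm^8)\ \text{ on }J.
$$
We claim that
\begin{equation}\label{two}
\|b^{2^m}\chi\|_\infty\leq2\cdot4^{-m},\qquad\|b^{2^j}h(1-\chi)\|_\infty\leq3j^{-4}.
\end{equation}
On $J$ both bounds follow from $|b|\leq e^{-c}$, because $m^8=o(2^j)$ by (\ref{jm}). Off $J$, the first bound holds on $Z_m$ because $\chi$ is small there, and outside $Z_m$ by (\ref{off}). The second holds on $Z_m''$ because $h$ is small there, and outside $Z_m''$ because $1-\chi$ is small.

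Let $n\in B_j$ and $n\leq N_j-2^j$. Then $N_m-n\geq2^m$. This is clear if $m=j$, and for $m>j$ it holds because $m$ is active. By (\ref{two}),
$$
|\langle T^nx,Qh\chi\rangle|=|\langle f_m,b^{N_m-n}Qh\chi\rangle|\leq2^{1-m}\leq\tfrac12.
$$
So for such $n$, the inequality $|\langle T^nx,Qh\rangle|>1$ forces $|\langle T^nx,Qh(1-\chi)\rangle|\geq\frac12$. By (\ref{two}) and Lemma~\ref{count} with $h_j=h(1-\chi)$, only $O(4^jj^{-2})$ elements $n\in B_j$ satisfy $|\langle T^nx,Qh\rangle|>1$. For inactive $j$ this bound is trivial. By Lemma~\ref{miss}, $x$ is not $2$-weakly hypercyclic.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{Cthm}${\rm(b)}]
For $k\geq1$ let $\alpha_k=2^{-k}$ and $t_k=A(k!)^2$, where $A$ is large. Let $\Omega$ be the disk $\D$ with the origin and the disjoint closed disks $|z-\alpha_k|\leq e^{-4t_k}$ removed. Let $f:\D\to\Omega$ be a universal covering map with $f(0)=-\frac12$. Almost all radial limits of $f$ lie in $\partial\Omega\setminus\{0\}$. Put $D_k=\{\zeta\in\T:|f(\zeta)-\alpha_k|=e^{-4t_k}\}$.

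The function $G_k=\log|(1-\alpha_kf)/(f-\alpha_k)|$ is positive, bounded and harmonic in $\D$, and $\log\frac54\leq G_k(0)\leq\log2$. Its boundary values are $4t_k+O(1)$ on $D_k$, at most $Cl$ on $D_l$ for $l\neq k$, and $0$ elsewhere. The mean value property first gives $\lambda(D_k)\leq C/t_k$. Hence $\sum l\lambda(D_l)\leq C/A$, and for large $A$ the same property gives $\lambda(D_k)\geq c/t_k$.

Let $g$ be the outer function with $|g|=1+\exp(-e^{t_k})$ on $D_k$ and $|g|=2$ elsewhere. Then $w=t_k$ on $D_k$ and $w=0$ elsewhere. So $\limsup t\lambda(w>t)>0$ and $\Sigma(w)=\infty$. Let $\widetilde g$ be the outer function whose modulus is the monotone rearrangement of $|g|$. By Theorem~\ref{B}, $T^*_{\widetilde g}$ is weakly hypercyclic.

Since $\sum t_{l-1}/t_l<\infty$, there is an outer function $h$ with $|h|=e^{-4t_{l-1}}$ on $D_l$ for $l\geq2$ and $|h|=1$ elsewhere. For large $j$ define $k$ by $t_{k-1}\leq\log(j/2)<t_k$, and put $h_j=h\cdot(f-\alpha_k)$. On $Y_j=\bigcup_{l\geq k}D_l$ we have $|h_j|\leq2e^{-4t_k}\leq32j^{-4}$. By (\ref{off}), Lemma~\ref{count} applies to these $h_j$ for any unit vector $x$. The set
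$$
W=\{y:|\langle y,Qhf\rangle|>2,\ |\langle y,Qh\rangle|<1\}
$$
is non-empty because $f$ is non-constant, and $|\langle y,Qh_j\rangle|>1$ for $y\in W$. By Lemma~\ref{miss}, $x$ is not $3$-weakly hypercyclic for $T_g^*$.
\end{proof}

\section{Proof of Proposition~\ref{key}}\label{s4}

\subsection{Auxiliary facts}

The following lemma is standard in the theory of $\Lambda(p)$-sets \cite{ru,bo}.

\begin{lemma}\label{sidon}
Let $r,K\in\N$ and $K>2r$. There are integers $1\leq\nu_1<\dots<\nu_K\leq K^{4r}$ such that the differences $\nu_k-\nu_l$, $l<k$, are distinct and $\|f\|_{2r}\leq C_r\|f\|_2$ whenever the spectrum of $f$ lies in $\{\nu_k\}$ or in $\{\nu_k-\nu_l:l<k\}$.
\end{lemma}

\begin{proof}
Choose the numbers one by one so that a sum of $2r$ of them, with repetitions allowed, determines its terms. After $k$ choices at most $2rk^{4r-1}<K^{4r}$ values are excluded, so this is possible. The differences are then distinct. Expanding $|f|^{2r}$, we see that $\|f\|_{2r}$ is unchanged if the $z^{\nu_k}$ are replaced by independent variables $\zeta_k$ uniformly distributed on $\T$. The first case is now Khintchine's inequality. In the second case, $\sum_{l<k}c_{kl}\zeta_k\overline\zeta_l$ is four times the average, over all $I\subseteq\{1,\dots,K\}$, of the subsums with $k\in I$, $l\notin I$. Each subsum is bilinear in two independent families, and is estimated by applying Khintchine's inequality twice together with Minkowski's inequality.
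\end{proof}

\subsection{The construction}

Below, constants depend only on $p$ and on the lower bound for $\log|g(0)|$, and $S$ is large. Write $\eta=\eta(\Y,E,S)$, $A=S^{3\epsilon}$, $L=S^{1/4}$, $r=\lceil p/2\rceil$ and $\kappa=(4r+4)L$.

We first find a long range of values which $u$ rarely takes. The interval $[S/2,S-1]$ contains at least $S/(3\kappa)$ non-overlapping intervals $[\sigma,\sigma+\kappa]$. For one of them the set $U=\{e^{-\sigma-\kappa}<u\leq e^{-\sigma}\}$ has measure at most $3\kappa/S$. Fix this $\sigma$ and put
$$
E'=\{u\leq e^{-\sigma-\kappa}\}\supseteq E,\qquad M=\lceil3Le^\sigma\rceil,\qquad N=2MK^{4r}.
$$
Then $e^{S/2}\leq M\leq N$ and $NK^3\leq e^{\sigma+\kappa}\leq e^S$. In particular, $u\leq K^{-3}N^{-1}$ on $E'$.

Let $G$ be the outer function with $G(0)>0$, $|G|=e^{-3L}$ on $U$ and $|G|=1$ elsewhere. Then
$$
\|1-G\|_2^2\leq2(1-G(0))\leq6L\lambda(U)\leq CS^{-1/2}.
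$$
Since $|1-G|\leq2$, it follows that $\|1-G\|_p\leq CS^{-1/(2p)}$.

Let $F$ be outer with $|F|=S^\epsilon$ on $E$ and $|F|=1$ elsewhere, so that $|F(a)|=S^{\epsilon\omega(a,E)}$. For $y=\sum c_jk_{a_j}\in\Y$ define
$$
\Psi_y=\sum_jc_jk_{a_j}\overline F/\overline{F(a_j)},\qquad\psi_y=\overline G\Psi_y1_{E'}.
$$
Then $P\Psi_y=y$, both $|y|$ and $|\Psi_y|$ are at most $A$ on $\T$, and $|\Psi_y|\leq\eta$ off $E$. For $n\geq0$,
\begin{equation}\label{split}
T^{-n}P\psi_y=P(\overline G\,T^{-n}y)-P\bigl(\overline{b^nG}\,\Psi_y1_{\T\setminus E'}\bigr).
\end{equation}
For $n=0$ this gives
\begin{equation}\label{near}
\|P\psi_y-y\|_p\leq CAS^{-1/(2p)}+\|P\|\eta\leq S^{-2\epsilon}+\|P\|\eta.
\end{equation}

Now let $n\geq M$. By Harnack's inequality, $|b(a_j)|\leq\exp(-cS^{-\epsilon})$. So $T^{-n}y=\sum c_j\overline{b(a_j)}^{\,n}k_{a_j}$ is bounded by $Ae^{-3L}$. At a point outside $E'$, either $|G|=e^{-3L}$ or $u>e^{-\sigma}$, and in both cases $|b^nG|\leq e^{-3L}$. Thus (\ref{split}) yields
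\begin{equation}\label{back}
\|T^{-n}P\psi_y\|_p\leq CAe^{-3L}\leq K^{-2}\qquad(n\geq M).
\end{equation}

Take $\nu_k$ from Lemma~\ref{sidon} and put $n_k=2M\nu_k\leq N$. Let $y_1,\dots,y_K$ run through $\Y$ periodically, and define
$$
\psi=\sum_{k=1}^K\overline b^{\,n_k}\psi_{y_k}.
$$
Then $\psi$ vanishes off $E'$ and $|\psi|\leq KA\leq K^2$, which completes the proof of (P1). If $0\leq n\leq e^{S/2}$, then $n_k-n\geq M$ for all $k$. So (P2) follows from (\ref{back}).

\subsection{Proof of (P3)}

Let $\Lambda$ be either $\{n_k\}$ or $\{n_k-n_l:l<k\}$, and let $f\in L^q$ vanish off $E'$. We claim that
\begin{equation}\label{bessel}
\sum_{n\in\Lambda}\Bigl|\int\overline g^{\,n}f\,d\lambda\Bigr|^2\leq C\|f\|_q^2.
\end{equation}
Indeed, for scalars $\gamma_n$ consider the polynomial $\Pi(z)=\sum_{n\in\Lambda}\gamma_nz^{N-n}$. Then $\sum\gamma_ng^n=g^N\cdot(\Pi\circ b)$, and $|g|^N\leq e$ on $E'$. By (\ref{lit}) and Lemma~\ref{sidon},
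$$
\Bigl\|1_{E'}\sum\gamma_ng^n\Bigr\|_p\leq C\|\Pi\|_p\leq C\Bigl(\sum|\gamma_n|^2\Bigr)^{1/2}.
$$
Duality gives (\ref{bessel}).

Let $h$ be in the unit ball of $H^q$. Expand $T^{n_k}P(\phi+\psi)$, and apply (\ref{near}) to the $k$th term of $\psi$ and (\ref{back}) to the later terms. We obtain
\begin{equation}\label{err}
|\langle T^{n_k}P(\phi+\psi)-y_k,h\rangle|\leq S^{-2\epsilon}+\|P\|\eta+K^{-1}+|\theta_k(h)|,
\end{equation}
where
$$
\theta_k(h)=\alpha_k+\sum_{l<k}\beta_{kl},\qquad\alpha_k=\int\overline g^{\,n_k}\phi\overline h\,d\lambda,\qquad\beta_{kl}=\int\overline g^{\,n_k-n_l}\psi_{y_l}\overline h\,d\lambda.
$$
By (\ref{bessel}), $\sum|\alpha_k|^2\leq C\exp(2S^{1/5})\leq\sqrt K$. Applying (\ref{bessel}) once for each $y\in\Y$, we also get $\sum_k\sum_{l<k}|\beta_{kl}|^2\leq CS^\epsilon A^2=CS^{7\epsilon}$. Since $|\theta_k(h)|^2\leq2|\alpha_k|^2+2k\sum_{l<k}|\beta_{kl}|^2$, it follows that
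$$
\sum_{\sqrt K\leq k\leq K}\frac{|\theta_k(h)|^2}k\leq CS^{7\epsilon}.
$$

Now fix $y\in\Y$ and functions $h_1,\dots,h_d$ in the unit ball of $H^q$, where $d\leq\log S$. The indices $k$ with $y_k=y$ form an arithmetic progression with difference at most $S^\epsilon$. So the sum of $1/k$ over such $k\in[\sqrt K,K]$ is at least $cS^{1/4-\epsilon}$. Summing the last display over $h_1,\dots,h_d$, we find $k$ with $y_k=y$ and
$$
\sum_{l=1}^d|\theta_k(h_l)|^2\leq CS^{8\epsilon-1/4}\log S\leq S^{-4\epsilon},
$$
because $\epsilon\leq\frac1{50}$. Together with (\ref{err}), this proves (P3) and completes the proof of Proposition~\ref{key}.\qed

\section{Further comments and open questions}\label{s5}

Without tameness, both implications between (i) and (iii) in Theorem~\ref{B} fail. Theorem~\ref{Cthm}(b) gives a symbol with $\Sigma(w)=\infty$ for which $T_g^*$ is not weakly hypercyclic. Theorem~\ref{Cthm}(a), applied to the second function in Example~\ref{ex}, gives a weakly hypercyclic $T_g^*$ with $\Sigma(w)<\infty$.

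We have no necessary and sufficient condition for symbols which are not tame and for which $w$ is in weak $L^1$ but not in $L^1$. By Theorem~\ref{Cthm}(b), any such condition must involve the position of the sets $\{w>t\}$ on the circle as well as their measure.

\begin{question}
Characterize weak hypercyclicity of $T_g^*$ in this remaining case. Is the answer independent of $p$?
\end{question}

\begin{question}
Let $g\in\EE$ and suppose that $T_g^*$ is $2$-weakly hypercyclic. Must it be weakly hypercyclic?
\end{question}

\end{document}
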